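\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\lg{{\rm lg}}

\title{A short proof that standard parabolic subgroups of Artin groups are convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give a short proof of the Charney--Paris convexity theorem for arbitrary Artin groups. Its only prerequisites are the exchange condition and the order of a product of two Coxeter generators.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set $S$ and a \emph{Coxeter matrix} $(m_{s,t})_{s,t\in S}$, that is, a symmetric matrix whose diagonal entries are $1$ and whose other entries lie in $\{2,3,\dots,\infty\}$. For $k\ge 0$, write $\Pi(a,b:k)$ for the alternating word with $k$ letters $a,b,a,\dots$. The associated \emph{Coxeter group} and \emph{Artin group} are
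\begin{align*}
W&=\langle\, S \mid (st)^{m_{s,t}}=1 \text{ whenever } m_{s,t}<\infty\,\rangle,\\
A&=\langle\, \Sigma \mid \Pi(\sigma_s,\sigma_t:m_{s,t})=\Pi(\sigma_t,\sigma_s:m_{s,t}) \text{ whenever } m_{s,t}<\infty\,\rangle,
\end{align*}
where $\Sigma=\{\sigma_s\mid s\in S\}$ is a copy of $S$. Each subset $T\subset S$ determines \emph{standard parabolic subgroups} $W_T=\langle T\rangle\subset W$ and $A_T=\langle\Sigma_T\rangle\subset A$, where $\Sigma_T=\{\sigma_t\mid t\in T\}$.

A word in the generators and their inverses is a \emph{geodesic} if no shorter word represents the same element. Our subject is the following theorem.

\begin{theorem}[Charney, Paris \cite{ChaPar}]\label{main}
For every $T\subset S$, the subgroup $A_T$ is convex in $A$ with respect to $\Sigma$. That is, if a geodesic word on $\Sigma\sqcup\Sigma^{-1}$ represents an element of $A_T$, then all its letters belong to $\Sigma_T\sqcup\Sigma_T^{-1}$.
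\end{theorem}

Charney and Paris turn a word on $\Sigma\sqcup\Sigma^{-1}$ into a word on $\Sigma_T\sqcup\Sigma_T^{-1}$ by erasing some letters and renaming the others. The difficulty is to show that this rewriting respects the relations of $A$. They deduce this from a retraction of Salvetti complexes constructed by Godelle and Paris \cite{GodPar}; see also \cite{BluPar}. Algebraic proofs were later given by Godelle \cite{Godel} and by Digne, Godelle and Michel \cite{DiGoMi}, and these are the closest to ours. Both first translate the rewriting into an operation on sequences of reflections or of roots. They then apply Solomon's theorem \cite{Solom} on the intersections $W_X\cap wW_Yw^{-1}$, which rests on the theory of minimal double coset representatives, to split the verification of a braid relation into three cases.

We keep the rewriting of \cite{ChaPar}, as well as the letter count that ends the proof there. What is new is the verification of the relations (Proposition \ref{action}). It comes down to the observation that a finite orbit of two involutions is either a cycle or a segment with a loop at each end. No topology, root system, double coset or intersection theorem is needed, and the three cases are replaced by a single computation.

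The setting for this observation is borrowed. Lemma \ref{cosets} is classical, its second part being known as Deodhar's lemma (see \cite[Section 2.1]{GecPfe}); we include its proof. The graph that we use is the transducer of du Cloux \cite{Cloux}. We encode the rewriting as a group action, in the manner of van der Waerden \cite{Waerd}, by a formula similar to the one for Deodhar's parabolic Hecke modules \cite{Deodh}.

\section{The proof}

\noindent
An example, which is not needed for the proof, may help to motivate the construction. For braid groups, the rewriting consists in erasing strands \cite[Proposition 2.1]{ChaPar}. To erase one strand while reading a braid word, it suffices to remember its current position $j$. If the next letter is $\sigma_i^{\pm1}$ and $j\in\{i,i+1\}$, we update $j$ and write nothing. Otherwise we keep $j$, and we write $\sigma_i^{\pm1}$ if $j>i+1$ and $\sigma_{i-1}^{\pm1}$ if $j<i$. In an arbitrary Artin group, the position of the strand will be replaced by a coset of $W_T$.

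Let $\lg$ denote the word length on $W$ with respect to $S$. The following two textbook facts are the only results that we quote.

\begin{proposition}[see {\cite[Proposition 1.1.1 and Theorem 1.4.3]{BjoBre}}]\label{basic}\leavevmode
\begin{enumerate}
\item For $s,t\in S$, the order of $st$ in $W$ is $m_{s,t}$. In particular, $S$ embeds in $W$.
\item {\rm(Exchange condition.)} Let $s_1\cdots s_n$ be a word on $S$, geodesic or not, which represents $w\in W$. If $s\in S$ and $\lg(sw)\le\lg(w)$, then deleting a suitable letter from this word gives a word for $sw$.
\end{enumerate}
\end{proposition}

Part (2) is often stated with a strict inequality. This makes no difference, since $\lg(sw)$ and $\lg(w)$ have opposite parities.

Fix $T\subset S$, and let $D$ be the set of those $d\in W$ that have minimal length in their coset $W_Td$. Note that $1\in D$.

\begin{lemma}\label{cosets}\leavevmode
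\begin{enumerate}
\item Each coset $W_Tw$ contains exactly one element of $D$.
\item Let $d\in D$ and $s\in S$. If $ds\notin D$, then $ds=td$ for some $t\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\in D$ and $w\in W_Td$, $w\ne d$. Write $w=t_1\cdots t_kd$ with $t_i\in T$ and $k$ minimal. We show that $\lg(t_1w)<\lg(w)$, which proves (1). If not, the exchange condition applied to $t_1w=t_2\cdots t_kd$, with $d$ spelled as a geodesic, gives a word for $w$ by deleting a letter. Deleting some $t_i$ contradicts the minimality of $k$. Deleting a letter of $d$ turns $d$ into a shorter element of $W_Td$, which is also impossible.

Now let $d\in D$ and $ds\notin D$. By the above, $\lg(tds)<\lg(ds)$ for some $t\in T$. So $tds$ is obtained by deleting one letter from a geodesic for $d$ followed by $s$. Deleting a letter of $d$ would give $\lg(td)<\lg(d)$. Hence the last letter is deleted, and $tds=d$.
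\end{proof}

Define an unoriented graph $\Omega$ with vertex set $D$ as follows. Let $d\in D$ and $s\in S$. If $ds\in D$, then $d$ and $ds$ are joined by one edge of \emph{type} $s$. Otherwise $ds=td$ with $t\in T$, and $d$ carries a loop of \emph{type} $s$ with \emph{mark} $t$. Every vertex lies on exactly one edge of each type, loops included. Thus a word $s_1\cdots s_n$ on $S$ determines a walk from any given vertex $d$. If this walk ends at $e$, and $t_1,\dots,t_q$ are the marks of the loops it successively traverses, then induction on $n$ gives
\begin{equation}\label{walk}
d\,s_1\cdots s_n=t_1\cdots t_q\,e \quad\text{in } W.
\end{equation}
In particular, $e$ is the element of $D$ that lies in $W_T\,d\,s_1\cdots s_n$.

For $(\alpha,d)\in A_T\times D$, $s\in S$ and $\varepsilon=\pm1$, set
\begin{equation}\label{rule}
(\alpha,d)\cdot\sigma_s^{\varepsilon}=
\begin{cases}
(\alpha,\,ds) & \text{if } ds\in D,\\
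(\alpha\sigma_t^{\varepsilon},\,d) & \text{if } ds=td \text{ with } t\in T.
\end{cases}
\end{equation}
So the second coordinate walks in $\Omega$, while the first one records the marks.

\begin{proposition}\label{action}
Formula \eqref{rule} defines a right action of $A$ on $A_T\times D$.
\end{proposition}

\begin{proof}
The maps assigned to $\sigma_s$ and $\sigma_s^{-1}$ are mutually inverse, so only the braid relations need checking. Let $r,s\in S$ be distinct, with $m=m_{r,s}<\infty$, and let $d\in D$. Let $\gamma$ be the walk from $d$ determined by the word $(rs)^m$. Since $(rs)^m=1$ in $W$, Equation \eqref{walk} shows that $\gamma$ is closed and that the product of its marks is $1$ in $W$.

\smallskip
{\bf Claim 1.}
{\it The marks along $\gamma$, if there are any, alternate: they are $t,t',t,t',\dots$ for some $t,t'\in T$, possibly equal.}

{\it Proof of Claim 1.}
Keep only the edges of types $r$ and $s$. The component of $d$ is finite, because it lies in $d\langle r,s\rangle$, and each of its vertices is on exactly two edges. So it is either a cycle without loops, or a segment (possibly of length zero) with a loop at each of its two ends. The walk $\gamma$ never takes the same edge twice in a row. On a segment it therefore runs back and forth from end to end, and takes the two loops in turn.

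\smallskip
{\bf Claim 2.}
{\it The first $m$ steps and the last $m$ steps of $\gamma$ include the same number $k$ of loops.}

{\it Proof of Claim 2.}
Set $u_i=\Pi(r,s:i)\in W$. The $i$-th step is a loop if and only if $W_Tdu_i=W_Tdu_{i-1}$, that is, if and only if $W_T$ contains
\[
d\,u_iu_{i-1}^{-1}\,d^{-1}=d\,(rs)^{i-1}r\,d^{-1}.
\]
This element does not change when $i$ is replaced by $i+m$.

\smallskip
Let $e$ be the vertex reached by $\gamma$ after $m$ steps. The walk from $d$ determined by $\Pi(r,s:m)$ is the first half of $\gamma$, and the one determined by $\Pi(s,r:m)$ is the second half read backwards. If $k=0$, both sides of the braid relation thus send $(\alpha,d)$ to $(\alpha,e)$. If $k>0$, the two claims show that the marks along $\gamma$ spell $(tt')^k$, hence
\begin{align*}
(\alpha,d)\cdot\Pi(\sigma_r,\sigma_s:m)&=(\alpha\,\Pi(\sigma_t,\sigma_{t'}:k),\,e),\\
(\alpha,d)\cdot\Pi(\sigma_s,\sigma_r:m)&=(\alpha\,\Pi(\sigma_{t'},\sigma_t:k),\,e).
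\end{align*}
Since $(tt')^k=1$ in $W$, Proposition \ref{basic}\,(1) shows that $m_{t,t'}$ is finite and divides $k$. Cut $\Pi(\sigma_t,\sigma_{t'}:k)$ and $\Pi(\sigma_{t'},\sigma_t:k)$ into blocks of length $m_{t,t'}$. Corresponding blocks are the two sides of a defining relation (a trivial one if $t=t'$), so the two words are equal in $A_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At the vertex $1$, the edge of type $s$ is a loop exactly when $s\in T$, and its mark is then $s$. Let $\alpha\in A_T$. Spelling $\alpha$ on $\Sigma_T\sqcup\Sigma_T^{-1}$, we find that
\[
(1,1)\cdot\alpha=(\alpha,1).
\]
By Proposition \ref{action}, the left hand side can also be computed from any geodesic $\sigma_{s_1}^{\varepsilon_1}\cdots\sigma_{s_\ell}^{\varepsilon_\ell}$ for $\alpha$. The first coordinate then gives a word for $\alpha$ with one letter for each step along a loop in the walk from $1$ determined by $s_1\cdots s_\ell$. No word for $\alpha$ has fewer than $\ell$ letters, so all $\ell$ steps are loops. Hence the walk never leaves the vertex $1$, and $s_1,\dots,s_\ell\in T$.
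\end{proof}

\begin{remark}
Let $A'$ be the Artin group of the matrix $(m_{s,t})_{s,t\in T}$. We did not assume van der Lek's theorem \cite{Lek} that the natural map $\iota:A'\to A$ is injective. As in \cite{Godel}, it comes out of the proof. Indeed, Proposition \ref{action} holds, with the same proof, for $A'\times D$ in place of $A_T\times D$, and then $(1,1)\cdot\iota(\beta)=(\beta,1)$ for all $\beta\in A'$.
\end{remark}

\end{document}
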